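\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Reachable sets and exact controllability for the viscous Burgers equation: an answer to Coron's question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coron asked whether, for every time $T$ and constant $C$, the viscous Burgers equation on an interval has an $L^2$ solution going from $0$ to $C$ in time $T$. We prove that it does, and that the solution can be taken smooth for $t>0$ and in every $L^p$ with $p<3$. The exponent is sharp. For $L^3$ solutions, and for entropy solutions, there is a positive minimal time, whose order we determine for all $C$ with no bound on the controls. We also characterize the states reached by $L^2$ solutions with zero boundary values: they are the derivatives of integrable upper semicontinuous functions. The same holds for quadratic discontinuous fluxes. Finally, we compute the least $L^2$ cost of reaching a state, and identify the vanishing viscosity limit of the reachable sets in the $L^3$ and entropy classes.
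\end{abstract}

\section{Introduction}

This paper concerns the reachable sets, exact controllability and optimal control of
\begin{equation}\label{B}
u_t+(u^2/2)_x=u_{xx}\qquad\text{in } Q_T=(0,T)\times I,\quad I=(0,1).
\end{equation}
A \emph{weak solution} is a function $u\in L^2(Q_T)$ satisfying \eqref{B} in distributions. No boundary condition is imposed, so both boundary values act as controls. For $\psi\in C_c^\infty(I)$ the function $t\mapsto\int u\psi\,dx$ is absolutely continuous. Hence $u(t)\in\mathcal D'(I)$ is defined for every $t\in[0,T]$.

For inviscid conservation laws with convex flux, the reachable set is described by one-sided inequalities of Oleinik type \cite{AM,Hor,AGG}. Adimurthi and Ghoshal \cite{AG} studied the reachable set, exact control and optimal control when the flux is discontinuous in space; see also \cite{AC,AT}. These works rest on backward characteristics. In the viscous case, as recalled in the introduction of \cite{AG}, only partial results were available even for constant targets. The basic problem was posed by Coron \cite{Cor}.

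\medskip
\noindent\textbf{Question.} Given $T>0$ and $C\ne0$, is there a solution $u\in L^2(Q_T)$ of \eqref{B} with $u(0)=0$ and $u(T)=C$?
\medskip

The answer is known to be yes for fixed $T$ and large $|C|$ \cite{Cor}, for fixed $C$ and large $T$ (see \cite{GG}), and for fixed $T$ and small $|C|$, by local controllability \cite{FI}. In the other direction, Guerrero and Imanuvilov \cite{GI} showed that global exact controllability fails for strong solutions. Andreianov, Ghoshal and Koumatos \cite{AGK} found pairs $(C,T)$ which cannot be realized under an additional bound $\|u\|_\infty\le L|C|$. Two things stand between these results and a full answer.
\begin{itemize}
\item[(1)] The controls may be arbitrarily large.
\item[(2)] The space $L^2(Q_T)$ is supercritical for \eqref{B}, the critical space being $L^3(Q_T)$.
\end{itemize}
We show that the first does not remove the obstruction to fast control, whereas the second does.

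Our building block is the viscous $N$-wave, which comes from a point source in the Cole--Hopf variable. Dix \cite{Dix} used Cole--Hopf solutions with singular data to prove non-uniqueness for \eqref{B}. Abdellaoui, Dall'Aglio and Peral \cite{ADP} related the unbounded solutions of equations with a quadratic gradient term to singular measures. We use such sources as controls: they raise the Cole--Hopf variable in any prescribed way, and leave no trace in the distributional equation. Our negative results use the positivity of this variable, as in \cite{GI}; compare the minimal time for the constrained heat equation in \cite{LTZ}.

The results are stated in the next three subsections. Section \ref{pre} collects facts on the heat equation and section \ref{tech} contains the technical lemmas. The constructions are in section \ref{constr}, and the optimal control problem is in section \ref{opt}. Section \ref{reg} treats regular solutions and section \ref{disc} treats discontinuous fluxes.

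\subsection{Reachable set}

Let $\TT=\R/2\mathbb Z$. A weak solution has \emph{zero boundary values} if its odd extension solves \eqref{B} on $(0,T)\times\TT$. For such solutions, an initial datum $u_0\in L^1(I)$ is also extended oddly and is attained in $\mathcal D'(\TT)$. Define
\[
\RR=\{\Phi'\in\mathcal D'(I):\ \Phi:[0,1]\to[-\infty,\infty)\text{ is upper semicontinuous and integrable}\}.
\]
This set contains $L^1(I)$.

\begin{theorem}\label{t1}
Let $T>0$ and $u_0\in L^1(I)$. There is a weak solution with zero boundary values, $u(0)=u_0$ and $u(T)=w$ if and only if $w\in\RR$.

Moreover, the final state of any weak solution has an upper semicontinuous integrable primitive on each compact subinterval of $I$.
\end{theorem}

We call a weak solution \emph{regular} if, for each compact interval $J\subset I$, it belongs to $L^3((0,T)\times J)$ or to $L^\infty(0,T;L^1(J))$. This class contains the weak solutions with $u_0\in L^1$ which satisfy the Kru\v{z}kov inequality for $|u|$ up to $t=0$. Indeed, for $0\le\psi\in C_c^\infty(I)$ that inequality gives
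\[
\int|u(t)|\psi\le\int|u_0|\psi+\iint\Big(\frac{u^2}2|\psi'|+|u||\psi''|\Big).
\]
Let $\RR_\e(T)$ be the set of states reached from $0$ at time $T$ by regular solutions of $u_t+(u^2/2)_x=\e u_{xx}$. Let $\RR_0(T)$ be the set of $w\in L^\infty_{loc}(I)$ for which there are $0\le a\le b\le1$ such that
\begin{itemize}
\item[(i)] $w(x)/x$ is non-increasing and at least $1/T$ on $(0,a)$;
\item[(ii)] $w=0$ on $(a,b)$;
\item[(iii)] $-w(x)/(1-x)$ is non-decreasing and at least $1/T$ on $(b,1)$.
\end{itemize}
These are the inviscid conditions of \cite{AM,AGG}, for zero initial datum.

\begin{theorem}\label{t2}
If $\e_n\to0$, $w_n\in\RR_{\e_n}(T)$ and $w_n\to w$ in $\mathcal D'(I)$, then $w\in\RR_0(T)$. Conversely, every element of $\RR_0(T)$ is such a limit.
\end{theorem}

In contrast with \cite{AGK}, no uniform bound on the solutions is assumed.

\subsection{Exact controllability}

\begin{theorem}\label{t3}
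Let $T>0$, $u_0\in L^\infty(I)$, and let $\bar u$ be a bounded weak solution in $Q_T$. There is a weak solution
\[
u\in C^\infty(Q_T)\cap\bigcap_{p<3}L^p(Q_T)
\]
with $u(0)=u_0$ and $u=\bar u$ for $t\ge T/2$. It is bounded outside any neighbourhood of a certain finite subset of $\{0\}\times I$. In particular, the answer to Coron's question is yes for all $T$ and $C$.
\end{theorem}

Let $T_*(C)$ be the infimum of the times in which a regular solution goes from $0$ to $C$. Since constants are solutions, every $T>T_*(C)$ is such a time.

\begin{theorem}\label{t4}
There is a constant $M$ such that, for every $C\ne0$,
\begin{equation}\label{time}
\frac1M\le\Big(|C|+\log\big(1+|C|^{-1}\big)\Big)\,T_*(C)\le M .
\end{equation}
The upper bound is achieved by bounded solutions. Moreover, $\liminf_{|C|\to\infty}|C|\,T_*(C)\ge1$.
\end{theorem}

Thus, for every $C\neq 0$, the answer in the regular class is no when $T$ is small, and theorem \ref{t3} fails for $p=3$. The new part of \eqref{time} is the lower bound. The upper bound for large $|C|$ is contained in \cite{GG}, and a logarithmic law for the null control of small data was found in \cite{FG}.

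\subsection{Optimal control}

By theorem \ref{t1}, a tracking cost $\|u(T)-w\|_{L^2}$ can always be brought to zero. We therefore minimize
\[
\mathcal J(u)=\iint_{Q_T}u^2\,dx\,dt
\]
over the set $\mathcal A(u_0,w)$ of weak solutions with zero boundary values, $u(0)=u_0$ and $u(T)=w$. Let $S_t$ be the heat semigroup on $\TT$. Let $\Phi_0$ be a primitive of $u_0$, extended evenly, and put $\bar\Phi=-2\log S_Te^{-\Phi_0/2}$. Then $\bar\Phi'$ is the final state of the classical solution.

\begin{theorem}\label{t5}
For $u_0\in L^1(I)$ and $w=\Phi'\in\RR$,
\begin{equation}\label{cost}
\inf_{\mathcal A(u_0,w)}\mathcal J=2\int_0^1(\Phi_0-\Phi)\,dx+2\esssup_{I}\,(\Phi-\bar\Phi).
\end{equation}
The infimum is attained if and only if $w=\bar\Phi'$, and then only by the classical solution. For $u_0=0$ and $w=C$ it equals $|C|$, whatever the value of $T$.
\end{theorem}

\begin{remark}
The solutions which reach $C$ before $T_*(C)$ are not entropy solutions, and they take their initial value only weakly. For regular solutions we do not determine the best constants in \eqref{time}, nor the exact set $\RR_\e(T)$ for fixed $\e>0$.
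\end{remark}

\section{Preliminaries}\label{pre}

We write $\Gamma(s,x)=(4\pi s)^{-1/2}e^{-x^2/4s}$ for $s>0$ and $\Gamma=0$ for $s\le0$. The kernel of $S_s$ is $G(s,x)=\sum_{n}\Gamma(s,x+2n)$. The letter $M$ denotes constants which may change from line to line.

\medskip
\noindent\textbf{The potential.} Every weak solution can be written as $u=-2h_x$, where $h\in L^2(0,T;H^1)$ and
\begin{equation}\label{H}
h_t=h_{xx}+h_x^2 .
\end{equation}
To see this, fix $\psi\in C_c^\infty(I)$ of integral one. Let $h(t)$ be the primitive of $-u(t)/2$ with $\int h\psi=m(t)$, where $m'=\int(u\psi'/2+u^2\psi/4)$. The difference of the two sides of \eqref{H} has zero $x$-derivative and zero average against $\psi$, so it vanishes. By \eqref{H}, $h\in C([0,T];\mathcal D')$.

For zero boundary values we argue on $\TT$ with $\psi=1/2$. Then $h$ is even, and
\begin{equation}\label{energy}
\int_\TT h(t)-\int_\TT h(0)=\int_0^t\!\!\int_\TT h_x^2 .
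\end{equation}
Conversely, if $z$ is a positive solution of the heat equation, then $\log z$ solves \eqref{H}.

\medskip
\noindent\textbf{Null controllability.} We use the following result \cite{FI,FZ}. For $0<\tau\le1$ and $y_0\in L^2(-1,3)$ there is a function $f$, supported in $2\le x\le3$, with $\|f\|_{L^2}\le Me^{M/\tau}\|y_0\|_{L^2}$, such that the Dirichlet solution of $y_t-y_{xx}=f$, $y(0)=y_0$, vanishes at time $\tau$.

\begin{lemma}\label{null}
There is $A\ge1$ with the following property. For $\tau>0$ and a Lipschitz function $y_0$ on $[0,1]$, there is a solution $y\in C(\overline{Q_\tau})$ of the heat equation with $y_x$ bounded, $y(0)=y_0$, $y(\tau)=0$ and $\|y\|_\infty\le Ae^{A/\tau}\|y_0\|_\infty$.
\end{lemma}

\begin{proof}
We may assume $\tau\le1$. Extend $y_0$ to a Lipschitz function vanishing at $-1$ and $3$, with the same supremum norm, and apply the result above. The free part of $y$ is bounded by $\|y_0\|_\infty$ and is uniformly Lipschitz in $x$. The forced part is smooth near $[0,1]$. It is bounded by $M\|f\|_{L^2}$, because the heat semigroup maps $L^2$ to $L^\infty$ with norm at most $s^{-1/4}$.
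\end{proof}

\noindent\textbf{Positive temperatures.} Let
\[
K(s,x)=\sum_{n\in\mathbb Z}\frac{x+2n}{s}\,\Gamma(s,x+2n),\qquad
\theta(t,x)=1-\int_0^t\big(K(s,x)+K(s,1-x)\big)\,ds .
\]
These are the boundary kernel of the heat equation on $I$ and the Dirichlet evolution of the constant $1$. Both are positive. Suppose that $z>0$ solves the heat equation in $(-\infty,T)\times I$ and equals a constant $\kappa$ for $t\le0$. By the representation theorem for positive temperatures \cite[Chapter VIII]{Wid}, for each $t\in(0,T)$ there are non-negative measures $\mu,\nu$ on $(0,t]$ such that
\begin{equation}\label{widder}
z(t,x)=\kappa\,\theta(t,x)+\int K(s,x)\,d\mu(s)+\int K(s,1-x)\,d\nu(s).
\end{equation}
If $J\subset I$ is compact, then for $x\in J$ and $0<s\le1$,
\begin{equation}\label{kernel}
M_J^{-1}\le s^{3/2}e^{x^2/4s}K(s,x)\le M_J,\qquad M_J^{-1}\le\theta(s,x)\le1 .
\end{equation}
Indeed, both quantities are continuous and positive. As $s\to0$ they tend to $x/\sqrt{4\pi}$ and $1$ respectively, uniformly on $J$.

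\section{Some technical lemmas}\label{tech}

\subsection{No sources in regular solutions}

\begin{lemma}\label{smooth}
Let $h$ solve \eqref{H} in an open rectangle, with $h_x\in L^2$. Suppose that locally $h_x\in L^3$ or $h_x\in L^\infty_tL^1_x$. Then $e^h$ is a smooth positive solution of the heat equation.
\end{lemma}

\begin{proof}
We first show that $e^h(1+h_x^2)\in L^1_{loc}$. Consider a cylinder $P=\{|t-t_0|<r^2,\ |x-x_0|<r\}$. Let $m(t)$ be the average of $h(t)$ against a standard bump supported in $|x-x_0|<r$. By \eqref{H},
\begin{equation}\label{poinc}
|h(t,x)-m(t)|\le\int_{x_0-r}^{x_0+r}|h_x|\,dx\ \text{ in }P,\qquad
\operatorname{osc}m\le M\iint_P\big(r^{-2}|h_x|+r^{-1}h_x^2\big).
\end{equation}
If $h_x\in L^\infty_tL^1_x$, this shows that $h$ is locally bounded, and the claim follows.

If $h_x\in L^3$, then \eqref{poinc} and H\"older's inequality bound the mean oscillation of $h$ on $P$ by
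\[
M\big(\|h_x\|_{L^3(P)}+\|h_x\|_{L^3(P)}^2\big).
\]
The parabolic BMO seminorm of $h$ is therefore arbitrarily small on small neighbourhoods of any point. The John--Nirenberg inequality gives $e^h\in L^3_{loc}$. Since $h_x^2\in L^{3/2}_{loc}$, the claim follows again.

Now let $\beta$ be smooth, with $\beta'$ and $\beta''$ bounded. Mollifying \eqref{H}, applying the chain rule and using $h_x\in L^2$ to pass to the limit, we get
\[
\beta(h)_t-\beta(h)_{xx}=(\beta'-\beta'')(h)\,h_x^2 .
\]
Take $\beta(s)=e^s\chi(s-n)$, where $\chi$ is smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. As $n\to\infty$, dominated convergence shows that $e^h$ solves the heat equation in distributions. Hence it is smooth. It is positive almost everywhere, and so everywhere by the strong maximum principle.
\end{proof}

\subsection{Building blocks: point sources}

By a \emph{source} we mean an even measure $\mu=\sum_jm_j\delta_{x_j}$ on $\TT$, where the sum is finite, $m_j>0$ and $x_j\notin\mathbb Z$.

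\begin{lemma}\label{approx}
Let $g>0$ be continuous and even on $\TT$, and let $\eta>0$. For every sufficiently small $s>0$ there is a source $\mu$ with $\|S_s\mu-g\|_\infty<\eta$.
\end{lemma}

\begin{proof}
For small $s$ we have $\|S_sg-g\|_\infty<\eta/2$. For such an $s$, the midpoint Riemann sums of $\int G(s,x-y)g(y)\,dy$ with mesh $1/N$ converge uniformly in $x$.
\end{proof}

The next lemma shows that a source can be switched on without disturbing \eqref{H}.

\begin{lemma}\label{source}
Let $z^0\ge c>0$ on $(t_0,T)\times\TT$ be smooth, let $\mu$ be a source, and put $z=z^0+S_{t-t_0}\mu$. Then
\[
\lim_{t\downarrow t_0}\|\log z(t)-\log z^0(t)\|_{L^1(\TT)}=0
\quad\text{and}\quad
\frac{|z_x|}{z}\le\frac{|z^0_x|}{z^0}+k,
\]
where $k\in L^p((t_0,T)\times\TT)$ for all $p<3$, and $k$ is bounded away from the points $(t_0,x_j)$.
\end{lemma}

\begin{proof}
Put $s=t-t_0$. Since $\log(1+y)\le\sqrt y$, we have
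\[
0\le\log z-\log z^0\le M\sum_jG(s,x-x_j)^{1/2},
\]
and the right side has $L^1$ norm $O(s^{1/4})$.

Next, $|\partial_xS_s\mu|/z$ is at most the sum, over $j$ and over $y\in x-x_j+2\mathbb Z$, of
\[
\frac{m_j|\Gamma_x(s,y)|}{c+m_j\Gamma(s,y)}
\le\frac{|y|}{2s}\min\Big\{1,\frac{m_j\Gamma(s,y)}c\Big\}
\le M\frac{|y|}{s}\Gamma(s,y)^\gamma ,
\]
for any $\gamma\in(0,1)$. The terms with $|y|$ bounded away from zero have a bounded sum. Finally,
\[
\int_\R\Big(\frac{|y|}s\Gamma(s,y)^\gamma\Big)^p\,dy=Ms^{(1-p-\gamma p)/2}.
\]
This is integrable at $s=0$ if $p(1+\gamma)<3$.
\end{proof}

Suppose that $z^0$ also solves the heat equation for $t>t_0$. Then $\log z$ solves \eqref{H} there, and has the same trace at $t_0$ as $\log z^0$. Its $x$-derivative is square integrable if that of $\log z^0$ is. Hence, in a weak solution of \eqref{H}, we may replace $\log z^0$ by $\log z$ after time $t_0$ and obtain another weak solution with the same initial value.

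\section{Construction of the solutions}\label{constr}

\subsection{Proof of theorem \ref{t1}}

\noindent\textbf{Step 1: necessity.} Let $u$ have zero boundary values, and choose $t_0\in(0,T)$ with $h(t_0)\in H^1$. Duhamel's formula gives
\begin{equation}\label{duh}
h(T,x)=S_{T-t_0}h(t_0)(x)+\int_{t_0}^T\!\!\int_\TT G(T-t,x-y)\,h_x^2(t,y)\,dy\,dt .
\end{equation}
The first term is smooth. The second is non-negative and integrable, and it is lower semicontinuous by Fatou's lemma. Thus $u(T)=\Phi'\in\RR$, with $\Phi=-2h(T)$.

For a general weak solution, take $0\le\chi\in C_c^\infty(I)$ equal to one near the compact interval $J$. The function $\chi h$ solves the heat equation on $\TT$ with right side $\chi h_x^2-2\chi'h_x-\chi''h$. The last two terms are integrable and vanish near $J$, so their contribution to Duhamel's formula is smooth there. The same conclusion follows on $J$.

\medskip
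\noindent\textbf{Step 2: choice of the sources.} Put $h_0=-\Phi_0/2$ and $z^0(t)=S_te^{h_0}$. The function $\log z^0$ is continuous up to $t=0$. Integrating \eqref{H} over $(\delta,T)\times\TT$ and letting $\delta\to0$ shows that its $x$-derivative is square integrable.

Let $w=\Phi'\in\RR$ and extend $\Phi$ evenly. Choose a constant $\sigma$ such that the lower semicontinuous function $H=\sigma-\Phi/2$ satisfies
\begin{equation}\label{above}
H>\log z^0(T)\quad\text{on }\TT .
\end{equation}
This is possible because $\Phi$ is bounded above. By compactness, $e^H\ge z^0(T)+2\delta$ for some $\delta>0$. By lower semicontinuity, there are even continuous functions $Y_n\ge z^0(T)+2\delta$ increasing pointwise to $e^H$. The functions $Z_n=Y_n-2^{-n}\delta$ then satisfy
\[
z^0(T)<Z_0<Z_1<\cdots,\qquad Z_n\uparrow e^H .
\]

We construct times $0=t_0<t_1<\cdots$ and sources $\mu_n$, and we set
\[
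z^n(t)=z^0(t)+\sum_{1\le j\le n,\ t_j<t}S_{t-t_j}\mu_j .
\]
Suppose that $z^n$ has been constructed, with $z^n(T)<Z_n$. Apply lemma \ref{approx} with
\[
g=\tfrac12(Z_n+Z_{n+1})-z^n(T)>0,\qquad \eta=\tfrac12\min(Z_{n+1}-Z_n).
\]
It gives $t_{n+1}\in(t_n,T)$ and $\mu_{n+1}$ such that
\begin{equation}\label{squeeze}
Z_n<z^{n+1}(T)<Z_{n+1}.
\end{equation}
Since $t_{n+1}$ can be taken arbitrarily close to $T$, we may also require
\begin{equation}\label{close}
T-t_{n+1}\le2^{-n},\qquad\|\log z^n(t_{n+1})-\log z^n(T)\|_\infty\le2^{-n}.
\end{equation}

\medskip
\noindent\textbf{Step 3: convergence.} Define $h=\log z^n$ on $[0,t_{n+1}]$. These definitions are consistent. By lemma \ref{source}, $h$ is an even weak solution of \eqref{H} on each of these intervals, with $h(0)=h_0$.

By \eqref{squeeze} and monotone convergence, $\log z^n(T)\to H$ in $L^1$. Then \eqref{close} gives $h(t_{n+1})\to H$ in $L^1$. Letting $n\to\infty$ in \eqref{energy}, we obtain
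\[
\int_0^T\!\!\int_\TT h_x^2=\int_\TT(H-h_0)<\infty .
\]
So $u=-2h_x$ is a weak solution on all of $(0,T)$, with zero boundary values. In particular $h$ has a trace at $T$, and this trace must be $H$. Hence $u(T)=w$. This proves the theorem.\qed

\subsection{Proof of theorem \ref{t3}}

The potential $\bar h$ of $\bar u$ is uniformly Lipschitz in $x$ and weakly continuous in $t$. It is therefore continuous on $\overline{Q_T}$. By lemma \ref{smooth}, $\bar z=e^{\bar h}$ solves the heat equation.

Let $z^0=S_te^{h_0}$ as above; now $z^0_x$ is bounded. Adding a constant to $\bar h$, we may assume that $\bar z\ge1+\max z^0$. Choose $\eta>0$ with $3\eta Ae^{4A/T}\le1/2$.

Apply lemma \ref{approx} to the even extension of $\bar z(0)-z^0(0)$. Using also the continuity of $\bar z$ and $z^0$ at $t=0$, we find $t_1\le T/4$ and a source $\mu$ such that
\[
y_0=z^0(t_1)+S_{t_1}\mu-\bar z(t_1)
\]
satisfies $|y_0|\le3\eta$ on $[0,1]$. The function $y_0$ is Lipschitz. Let $y$ be given by lemma \ref{null} with $\tau=T/4$, and extend it by zero for later times. Then $|y|\le1/2$. Define
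\[
z(t)=\begin{cases}z^0(t)+S_t\mu&\text{if }0<t\le t_1,\\ \bar z(t)+y(t-t_1)&\text{if }t_1\le t\le T.\end{cases}
\]
This function is positive and continuous across $t=t_1$ and $t=t_1+T/4$. Thus it solves the heat equation in $Q_T$, and is smooth there.

The solution $u=-2z_x/z$ is bounded for $t\ge t_1$ and equals $\bar u$ for $t\ge T/2$. Lemma \ref{source}, with $t_0=0$, gives $u(0)=u_0$, the $L^p$ bounds, and boundedness away from the points $(0,x_j)$. This proves the theorem.\qed

\begin{remark}
If $u_0=0$, then $u(t,x)\to0$ as $t\to0$ for every $x\in[0,1]$. This includes the points $x_j$, because $G_x(t,0)=0$.
\end{remark}

\section{Optimal control}\label{opt}

\begin{lemma}\label{minimal}
Let $h$ solve \eqref{H} on $(0,T)\times\TT$, with $h_x\in L^2$ and with $h(0)=h_0$ continuous. Let $\bar h=\log S_te^{h_0}$. Then either $h=\bar h$, or $\essinf\,(h(T)-\bar h(T))>0$.
\end{lemma}

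\begin{proof}
Take a smooth $\psi_T\ge0$. Put $\psi(t)=S_{T-t}\psi_T$, $\rho=e^{\bar h}\psi$ and $d=h-\bar h$. Direct computation gives
\[
d_t=d_{xx}+2\bar h_xd_x+d_x^2,\qquad \rho_t+\rho_{xx}-(2\bar h_x\rho)_x=0 .
\]
First replace the datum of $\bar h$ by a smooth function, so that $\rho$ is smooth up to $t=0$. Testing the first equation with $\rho$ gives
\[
\int d(T)\rho(T)-\int d(0)\rho(0)=\iint d_x^2\rho.
\]
Now let the smooth datum tend uniformly to $h_0$. Since $h(T)\in L^1$ by \eqref{duh}, Fatou's lemma yields
\[
\int_\TT d(T)\,e^{\bar h(T)}\psi_T\ge\int_0^T\!\!\int_\TT d_x^2\,e^{\bar h}\psi .
\]
If $d_x=0$, then $d_t=0$ and $h=\bar h$. Otherwise $d_x\ne0$ on $(0,T-\delta)\times\TT$ for some $\delta>0$. On that set $\psi\ge c_\delta\int\psi_T$. The right side is then at least $c\int\psi_T$, with $c>0$ independent of $\psi_T$. This proves the lemma.
\end{proof}

\subsection{Proof of theorem \ref{t5}}

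Let $u\in\mathcal A(u_0,w)$, and normalize its potential by $h(0)=-\Phi_0/2$. Then $h(T)=\sigma-\Phi/2$ for some constant $\sigma$. By \eqref{energy},
\[
\mathcal J(u)=2\int_0^1(\Phi_0-\Phi)\,dx+4\sigma .
\]
Lemma \ref{minimal} shows that $\sigma\ge\sigma_0:=\frac12\esssup(\Phi-\bar\Phi)$, with equality exactly when $u$ is the classical solution.

Conversely, let $\sigma>\sigma_0$. Replace $\Phi$ by $\min\{\Phi,\bar\Phi+2\sigma_0\}$, which is upper semicontinuous and equals $\Phi$ almost everywhere. Then \eqref{above} holds, and the proof of theorem \ref{t1} gives an element of $\mathcal A(u_0,w)$ with this $\sigma$. This proves \eqref{cost} and the statement on minimizers. For $\Phi_0=\bar\Phi=0$ and $\Phi=Cx$, the value is $-C+2\max\{C,0\}=|C|$.\qed

\section{Reachable set for regular solutions}\label{reg}

\begin{lemma}\label{compact}
A sequence in $\RR_0(T)$ which is bounded in $\mathcal D'(I)$ has a subsequence converging in $L^1_{loc}$ to an element of $\RR_0(T)$.
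\end{lemma}

\begin{proof}
We may assume that $a_n\to a$ and $b_n\to b$. Let $0<x_0<a$. Testing with a non-negative bump in $(0,x_0)$ and using monotonicity, we bound $w_n(x)/x$ on $[x_0,a_n)$, uniformly for large $n$. If $a=0$, the intervals $(0,a_n)$ eventually miss each compact subset of $I$. The same applies on the right. So $w_n$ is locally uniformly bounded. Helly's theorem gives a subsequence converging almost everywhere, and (i)--(iii) pass to the limit.
\end{proof}

\begin{lemma}\label{near}
Let $T\le1$. Every element of $\RR_1(T)$ has the form $w+r'$, where $w\in\RR_0(T)$ and $|r|\le M_J$ on each compact $J\subset I$. The constant $M_J$ depends only on $J$.
\end{lemma}

\begin{proof}
Let $u$ be regular with $u(0)=0$. Its extension by zero to $t<0$ still solves \eqref{B}, and lemma \ref{smooth} applies across $t=0$. So $z=e^h$ satisfies \eqref{widder} at every time $t\in(0,T)$. For $0<y<1$ put
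\[
L(y)=-2\log\int s^{-3/2}e^{-y/4s}\,d\mu(s),\qquad
R(y)=-2\log\int s^{-3/2}e^{-y/4s}\,d\nu(s).
\]
Each of these functions is either identically $+\infty$, or concave with derivative at least $1/(2T)$. Concavity follows from H\"older's inequality, and the derivative is an average of $1/(2s)$.

A sum of three non-negative numbers lies between their maximum and three times their maximum. Hence \eqref{widder} and \eqref{kernel} give
\[
-2h(t,x)=\min\big\{L(x^2),\,-2\log\kappa,\,R((1-x)^2)\big\}+r(x),\qquad |r|\le M_J\ \text{ on }J .
\]
When finite, the three entries are respectively increasing, constant and decreasing in $x$. The minimum is therefore given by them, in this order, on intervals $(0,a)$, $(a,b)$ and $(b,1)$. Its derivative belongs to $\RR_0(T)$.

This is the required decomposition of $u(t)$ for $t<T$. To conclude, let $t\uparrow T$, using weak-$*$ compactness for $r$ and lemma \ref{compact} for $w$.
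\end{proof}

\subsection{Proof of theorem \ref{t2}}

If $u$ solves \eqref{B}, then $\e u(\e t,x)$ solves the equation with viscosity $\e$. Thus
\begin{equation}\label{scale}
\RR_\e(T)=\e\,\RR_1(\e T),\qquad \RR_0(T)=\e\,\RR_0(\e T).
\end{equation}
By lemma \ref{near}, for large $n$ we have $w_n=\tilde w_n+\e_nr_n'$, with $\tilde w_n\in\RR_0(T)$ and $r_n$ locally uniformly bounded. So $\tilde w_n\to w$, and $w\in\RR_0(T)$ by lemma \ref{compact}.

Conversely, let $\Phi$ be a primitive of $w\in\RR_0(T)$. On $(0,a)$ it is a concave function of $x^2$ with slope at least $1/(2T)$, and on $(a,1)$ it is non-increasing. So at each point of $(0,a)$ it is touched by a parabola $\alpha+x^2/(2s)$, with $0<s\le T$, which lies above it on $I$. The symmetric statement holds on $(b,1)$, and on $[a,b]\cap I$ the function $\Phi$ equals its maximum.

By Dini's theorem, $\Phi$ is therefore a locally uniform limit of finite minima
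\[
\Psi(x)=\min\Big\{\alpha_0,\ \min_{1\le j\le N}\Big(\alpha_j+\frac{(x-y_j)^2}{2s_j}\Big)\Big\},\qquad 0<s_j\le T .
\]
Here $y_j\in\{0,1\}$, and after a small perturbation we may take $y_j\notin[0,1]$ instead. Set
\[
z=e^{-\alpha_0/2\e}+\sum_{j=1}^Ne^{-\alpha_j/2\e}\sqrt{4\pi\e s_j}\;\Gamma\big(\e(t-T+s_j),x-y_j\big).
\]
Then $u=-2\e z_x/z$ is a solution with viscosity $\e$, smooth on $\overline{Q_T}$, and $u(0)=0$. Also $|-2\e\log z(T)-\Psi|\le2\e\log(N+1)$. A diagonal argument completes the proof.\qed

\subsection{Proof of theorem \ref{t4}}

By the symmetry $u\mapsto-u(t,1-x)$ we may assume that $C=2k>0$. The constant $C$ corresponds to $\bar z=e^{-kx+k^2t}$.

\medskip
\noindent\textbf{Step 1: lower bound for large $C$.} Suppose that $C_nT_*(C_n)<T_0$ along a sequence $C_n\to\infty$. By \eqref{scale}, the constant $1$ belongs to $\RR_{1/C_n}(T_0)$. Theorem \ref{t2} gives $1\in\RR_0(T_0)$. This forces $a=1$ and $1/x\ge1/T_0$ on $I$, so $T_0\ge1$. Hence $\liminf_{C\to\infty} C\,T_*(C)\ge1$.

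\medskip
\noindent\textbf{Step 2: lower bound for bounded $C$.} Let a regular solution go from $0$ to $C$ in a time $T\le1$. Extend it by $0$ for $t<0$ and by $C$ for $t>T$. By lemma \ref{smooth}, formula \eqref{widder} holds at $t=T$. After multiplication by a constant, it reads
\[
e^{-kx}=\kappa\,\theta(T,x)+v_L(x)+v_R(x),
\]
where $v_L$ and $v_R$ are the two integrals. All three terms are non-negative, so each is at most $1$. In particular $\kappa\le M$.

Use \eqref{kernel} with $J=[1/4,3/4]$, and note that $\frac14(\frac19-\frac1{16})>\frac1{100}$. For $x\in[1/3,2/3]$ we obtain
\begin{gather*}
v_L(x)\le Me^{-1/(100T)}v_L(1/4),\qquad v_R(x)\le Me^{-1/(100T)}v_R(3/4),\\
1-\theta(T,x)\le Me^{-1/(100T)} .
\end{gather*}
Hence $|e^{-kx}-\kappa|\le Me^{-1/(100T)}$ on this interval, and
\[
e^{-k/3}-e^{-2k/3}\le Me^{-1/(100T)} .
\]
For $k\le k_0$ the left side is at least $c(k_0)k$. It follows that $T_*(C)\ge c'(k_0)/\log(2+1/k)$. Together with Step 1, this gives the lower bound in \eqref{time}.

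\medskip
\noindent\textbf{Step 3: upper bound for $k$ away from zero.} Put
\[
t_1=\frac{2+A}k+\frac{\log(2A)}{k^2},\qquad
z(t,x)=1+\int_{-\infty}^{-1}\Gamma(t,x-\xi)e^{-k\xi}\,d\xi\quad(0\le t\le t_1).
\]
This function is smooth on $\overline{Q_{t_1}}$, and $z(0)=1$. Since $\bar z$ is the same integral taken over $\R$, we have $|z-\bar z|\le e^k$.

Apply lemma \ref{null} to $(z-\bar z)(t_1)$ with $\tau=1/k$, and continue $z$ as $\bar z+y(t-t_1)$. By the choice of $t_1$,
\[
|y|\le Ae^{(A+1)k}=\tfrac12e^{-k+k^2t_1}\le\tfrac12\bar z .
\]
So $-2z_x/z$ is a bounded solution going from $0$ to $C$ in time $t_1+1/k$. For $k\ge k_1>0$, this time is at most $M(k_1)/k$.

\medskip
\noindent\textbf{Step 4: upper bound for small $k$.} Apply lemma \ref{null} to $y_0=1-e^{-kx}$ with $\tau=2A/\log(1/k)$. Then $|y|\le A\sqrt k\le\bar z/2$ if $k$ is small. Thus $z=\bar z+y$ gives a bounded solution going from $0$ to $C$ in time $\tau$. This proves the theorem.\qed

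\section{Reachable set for discontinuous flux}\label{disc}

Consider
\begin{equation}\label{DF}
u_t+F(x,u)_x=u_{xx},\qquad F(x,u)=\tfrac12u^2+B(x)u+V(x),\qquad B,V\in L^\infty(I).
\end{equation}
This includes the viscous form of the model in \cite{AG} with fluxes $\frac12(u-\theta_g)^2+c_g$ and $\frac12(u-\theta_f)^2+c_f$ on the two sides of an interface. Zero boundary values are defined as before, with $B$ extended oddly and $V$ evenly.

\begin{theorem}
Theorem \ref{t1} holds for \eqref{DF}, with the same set $\RR$.
\end{theorem}

\begin{proof}
The potential now solves $h_t=h_{xx}+q$, where
\[
q=h_x^2-Bh_x+V/2,\qquad \tfrac12h_x^2-M\le q\le2h_x^2+M .
\]
Since $q$ is integrable and bounded below, Step 1 in the proof of theorem \ref{t1} applies to it. This gives necessity.

For sufficiency, replace $S_t$ by the semigroup of
\[
z_t=z_{xx}-Bz_x+\tfrac12Vz\qquad\text{on }\TT .
\]
It preserves evenness and is strongly continuous on $C(\TT)$. Its kernel is continuous and positive, and is bounded by $MG(Ms,x-y)$ for $s\le T$ \cite{Aro}. For positive times the solutions lie locally in $W^{2,1}_p$ for all finite $p$, so $h=\log z$ solves $h_t=h_{xx}+q$.

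Lemma \ref{approx} and the $L^1$ limit in lemma \ref{source} use only these properties. In place of the gradient bound in lemma \ref{source} and of \eqref{energy}, we use
\[
\frac12\int_s^t\!\!\int_\TT h_x^2\le\int_\TT h(t)-\int_\TT h(s)+2M(t-s).
\]
This holds between consecutive source times. By the $L^1$ continuity of $h$, it extends up to and across them, and down to $s=0$. Steps 2 and 3 in the proof of theorem \ref{t1} then give a solution with $h_x\in L^2((0,T)\times\TT)$ and $h(T)=H$.
\end{proof}

\end{document}
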